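# The $p$-adic exponents of rigid differential systems, and of almost all others

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $p$-adic differential equation has an index on every disk, provided that its Christol–Mebkhout exponents and their differences are not Liouville numbers. One expects this to hold whenever the coefficients are algebraic. We prove it for all *rigid* systems, at every prime and on every annulus, by showing that their $p$-adic exponents are rational combinations of $1$ and the formal exponents. For an arbitrary algebraic choice of polar parts, we prove that *almost every* system is free of Liouville numbers. No Frobenius structure or solvability is assumed.

## Introduction

In 1968 Dwork conjectured that a differential operator with polynomial coefficients, acting on the analytic functions on an open $p$-adic disk, has a finite dimensional cokernel (cf. [CM3, §1]). The operators $x\frac{d}{dx}-\alpha$, with $\alpha$ a Liouville number, show that some hypothesis is needed.

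The work of Robba, Christol–Mebkhout, Dwork, Kedlaya and Poineau–Pulita shows that Liouville numbers are the only obstruction. To an equation and an annulus one attaches finitely many elements of $\mathbb Z_p$, the *exponents*, which stand for the logarithms of the eigenvalues of monodromy. The index exists if neither the exponents nor their differences are Liouville. Di Vizio [DV] met the same obstruction for $q$-difference equations with $|q|=1$, through the $q$-types in her transfer theorem.

This hypothesis is hard to check, since exponents are defined by a limit process. What remains of Dwork's conjecture is the following expectation.

**Conjecture.** *A differential system with coefficients in $\overline{\mathbb Q}(x)$ is free of Liouville numbers on every $p$-adic annulus.*

The exponents are understood in rank one [R85], near a singular point [Ba], and when a transfer theorem applies [Ch]. They are rational in the presence of a Frobenius structure [CM2], [CM3]. Such structures exist for large classes of rigid systems with rational parameters at good primes [EG], [VM], [XY]. These results do not cover, in general, irrational parameters, bad primes, or annuli on which only a part of the system is solvable. Our theorems allow all three.

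**Theorem A.** *Let $M$ be a rigid system over $\mathbb C_p(x)$, and let $\Sigma$ be the $\mathbb Q$-span of $1$ and its formal exponents. If $\Sigma$ contains no Liouville number, then all exponents of $M$, on all annuli, belong to $\Sigma$. In particular the Conjecture holds for rigid systems.*

Rigidity is defined in §6. It includes the irreducible rigid systems of Katz and Arinkin, regular or not, hence the irreducible generalized hypergeometric equations. It is stable under tensor products. Dwork's conjecture therefore holds for all these equations when their formal exponents are algebraic (§10).

**Theorem B.** *Let $F/\mathbb Q_p$ be finite. Fix finitely many points of $\mathbb P^1$ and a polar part at each of them, all defined over $F\cap\overline{\mathbb Q}$. Consider the systems over $F$ whose polar parts are conjugate to these and whose matrix commutes with no non-scalar constant matrix. Almost every such system is free of Liouville numbers.*

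We do not prove the whole Conjecture: Theorem B says nothing about a given non-rigid system. In §11 we show that such a system can have transcendental exponents, and that the null set of Theorem B can be non-empty.

Both proofs rest on one principle. A direct summand on an annulus allows one to cut $\mathbb P^1$ and to glue the system back with a twist. The exponent of the summand is the Hamiltonian of this deformation. So either the deformation is trivial, and the exponent is a combination of local residues, or the exponent varies with the accessory parameters. Over $\mathbb C$ this picture is due to Goldman [Go].

In the $p$-adic case the summands may fail to exist, precisely because of Liouville numbers. We recover them by computing modulo exponentially small errors, in a variant of Robinson's asymptotic fields [LR].

$$\ast\ \ast\ \ast$$

The paper is organized as follows.

- Chapter I recalls the theory of exponents and gives two estimates.
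- Chapter II builds the approximate summands and a linear form which measures their exponents.
- Chapters III and IV contain the proofs of Theorems A and B.
- Chapter V deals with indices, $q$-deformations and an example.

## I. Exponents on an annulus

We set $K=\mathbb C_p$, with $|p|=p^{-1}$, and write $|n|_\infty$ for the usual absolute value of an integer. A *system* $M$ is a connection $d+\Gamma$, where $\Gamma$ is a $\mu\times\mu$ matrix of rational $1$-forms on $\mathbb P^1_K$. We fix a finite non-empty set $S$ containing its poles.

An *annulus* is a set $C=\{r_1<|x|<r_2\}$ disjoint from $S$, where $x$ is any coordinate on $\mathbb P^1$. On $C$ we write
$$\Gamma=G\,\frac{dx}{x},\qquad \theta=x\frac d{dx},\qquad \nabla=\theta+G .$$
We denote by $|\cdot|_\rho$ the Gauss norm of radius $\rho$, and by $\mathrm{CT}$ the constant term of a Laurent series.

### 1. Known results

A number $a\in\mathbb Z_p\smallsetminus\mathbb Z$ is *Liouville* if, for some $c>0$, the inequality $|a-n|\le p^{-|n|_\infty/c}$ has infinitely many solutions $n\in\mathbb Z$. Algebraic numbers are not Liouville.

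The generic radii of convergence of $M$ are piecewise log-affine in $\rho$, with finitely many breaks on compact intervals [Pu]. Call $C$ *adapted* if they are log-affine on it. Then $M_{|C}=N\oplus N'$, with the following properties for all $\rho\in(r_1,r_2)$ (cf. [K2, Ch. 12], [PP]):

- $N$ satisfies the *Robba condition*: its solutions at a generic point $t$ of radius $\rho$ converge on $D(t,\rho^-)$;
- $N'$ has no non-zero solution converging on $D(t,\rho^-)$.

These properties do not depend on the complete field containing $t$. We call $N$ the *Robba part*, and we denote its rank by $m$.

On a closed subannulus $J$, the Dwork–Robba bound [DR] says that the operators $\binom\nabla n$ on $N$ have norm $O(n^{m-1})$. Hence the roots of unity $\zeta$ of $p$-power order act on $N$ by
$$\zeta^*=\sum_{n\ge0}(\zeta-1)^n\binom\nabla n .$$
This action commutes with $\nabla$ and lies over $x\mapsto\zeta x$.

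**Definition 1.1.** Let $J$ have positive width. A tuple $A\in\mathbb Z_p^m$ is an *exponent* of $N$ over $J$ if, for all large $h$, there is a basis $v_1,\dots,v_m$ of $N_{|J}$ such that:

- $\zeta^*v_j=\zeta^{A_j}v_j$ whenever $\zeta^{p^h}=1$;
- its matrix in a fixed basis, and the inverse matrix, have norm $p^{O(h)}$.

Some authors only bound the determinant from below, without asking for a basis. After shrinking $J$ this makes no difference: the determinant has $O(h)$ zeros there, and they form orbits of length $p^h$.

**Theorem 1.2** ([CM2], [Dw]; cf. [K1, §3.4], [K2, Ch. 13]). *The module $N$ has an exponent over every such $J$. If one exponent has non-Liouville differences, then $N$ has a basis in which $\nabla$ has a constant matrix, whose eigenvalues are the entries of this exponent modulo $\mathbb Z$.*

The *exponents of $M$* are the entries of the exponents of its Robba parts. We say that $M$ is *free of Liouville numbers* if, on each adapted annulus, the Robba part has an exponent whose entries and differences are not Liouville.

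### 2. Frames

From now on $J=\{r_1\le|x|\le r_2\}$, with $r_1<r_2$ in $p^{\mathbb Q}$, lies in an adapted annulus, and $C$ is its interior. We fix $\rho\in(r_1,r_2)$ with $\rho\notin p^{\mathbb Q}$.

**Lemma 2.1.** *There is $c>0$ such that $|(\nabla-a)v|_\rho\ge c|v|_\rho$ for all $v\in N'$ and $a\in\mathbb Z_p$.*

*Proof.* Otherwise, by compactness, there are $a\in\mathbb Z_p$ and $v_k\in N'$ with $p^{-1}\le|v_k|_\rho\le1$ and $|(\nabla-a)v_k|_\rho\to0$. Let $t\in\Omega$ be a generic point of radius $\rho$. The $n$-th Taylor coefficient of $v_k$ at $t$ is bounded by $\rho^{-n}$.

Pass to the complete valued field of bounded sequences in $\Omega$, modulo those tending to $0$ along a non-principal ultrafilter. We obtain a non-zero section $v$ of $N'$ on $D(t,\rho^-)$ with $\nabla v=av$. Then $(x/t)^{-a}v$ is a solution converging on this disk, a contradiction. ∎

**Definition 2.2.** A *frame of size $\kappa$* consists of the decomposition $N\oplus N'$ on $J$, an exponent $A$, and matrices $U_h$, $W_h$ for $h\ge\kappa$. The columns of $U_h$ form a basis as in (1.1), $W_hU_h=1$, and $U_hW_h$ is the projector onto $N$ along $N'$. We require:

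- **(F1)** $|G|\le p^\kappa$ and $|U_h|,|W_h|\le p^{\kappa h}$ on $J$;
- **(F2)** $|\binom\nabla nv|_\rho\le p^\kappa(n+1)^{m-1}|v|_\rho$ for $v\in N$ and $n\geq0$;
- **(F3)** $|(\nabla-a)v|_\rho\ge p^{-\kappa}|v|_\rho$ for $v\in N'$ and $a\in\mathbb Z_p$.

Every exponent over $J$ belongs to a frame of size $\kappa$, for all large $\kappa$. The next lemma is a form of the estimate of Amice–Vélu and Vishik for tempered distributions.

**Lemma 2.3.** *Let $a\in\mathbb Z_p$ and $v\in N$, with $\zeta^*v=\zeta^av$ whenever $\zeta^{p^h}=1$. Then for all $n\ge1$*
$$|(\nabla-a)^nv|_\rho\le c_0\,p^{(m-1-n)h}|v|_\rho ,$$
*where $c_0$ depends only on $p$, $m$ and $\kappa$.*

*Proof.* Let $\varphi=\sum_i\varphi_i\binom si$ be analytic, of norm at most $1$, on each coset of $p^h\mathbb Z_p$ in $\mathbb Z_p$. By Amice's theorem [Am], $|\varphi_i|\le|\lfloor i/p^h\rfloor!|$. So (F2) gives $|\varphi(\nabla)|\le c_0p^{(m-1)h}$. The map $\varphi\mapsto\varphi(\nabla)$ is multiplicative, since polynomials are dense.

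The characteristic function $\chi$ of $a+p^h\mathbb Z_p$ equals $p^{-h}\sum_\zeta\zeta^{s-a}$, so $\chi(\nabla)v=v$. Now take $\varphi=\chi\cdot((s-a)/p^h)^n$. ∎

## II. Computing modulo exponentially small errors

In this chapter we consider sequences of systems and of functions. After neglecting exponentially small terms, every Robba part acquires a constant matrix, whatever its exponents.

### 3. Scales

Fix a non-principal ultrafilter on $\mathbb N$. Limits, the symbols $o$ and $O$, and the words "almost all $k$" refer to it. A *scale* is a sequence $L_k\ge1$ tending to infinity. A sequence $(u_k)$ is *moderate* if $\lim(\log|u_k|)/L_k\le0$, and *negligible* if this limit is negative. We often omit the index $k$.

We use two elementary principles.

- **(U)** If a function on a set $Z_k$ is negligible along every sequence of points, then its supremum is negligible.
- **(D)** If, for each $\delta>0$, a property $P(\delta,k)$ holds for almost all $k$, then $P(\delta_k,k)$ holds for almost all $k$, for some $\delta_k\to0$ with $\delta_k\ge L_k^{-1/2}$.

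For (U), choose points which nearly realize the supremum. For (D), let $1/\delta_k$ be the largest integer $t\le\sqrt{L_k}$ for which $P(1/t,k)$ holds.

The moderate sequences of $K$, modulo the negligible ones, form a field $\widetilde K\supset K$. It is algebraically closed, because the roots of a moderate monic polynomial are moderate. Let $\widetilde{\mathbb Z}\subset\widetilde K$ be the group of classes of integer sequences $n_k=o(L_k)$. An integer sequence $n_k=O(L_k)$ is negligible only if it vanishes for almost all $k$, since $|n|\ge1/|n|_\infty$ for $n\neq0$.

**Lemma 3.1.** *Let $\Sigma\subset K$ be a $\mathbb Q$-subspace containing no Liouville number. If $n_k\in\mathbb Z$ and $0<\lim|n_k|_\infty/L_k<\infty$, then the class of $(n_k)$ is not in $\Sigma+\mathbb Q\widetilde{\mathbb Z}$.*

*Proof.* Otherwise $\sigma-(\ell n_k-n'_k)$ is negligible, for some $\sigma\in\Sigma$, some integer $\ell\ge1$ and some integers $n'_k=o(L_k)$. The integers $\ell n_k-n'_k$ have the order of magnitude of $L_k$. Hence $\sigma$ lies in $\mathbb Z_p\smallsetminus\mathbb Z$ and is Liouville. ∎

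Consider now sequences $f_k$ of analytic functions on $C$ which are moderate for all the norms $|\cdot|_r$, $r_1<r<r_2$. The limit of $(\log|f_k|_r)/L_k$ is a non-positive convex function of $\log r$. So it is either negative everywhere or identically zero. In the first case we call $f$ negligible. In the second case, the index $\operatorname{ord}_\rho f_k$ of the dominant monomial at $\rho$ is $o(L_k)$, because it is a slope.

The quotient ring $\widetilde{\mathcal O}(C)$ is therefore a domain. Let $\mathcal F$ be its field of fractions.

Since $\rho\notin p^{\mathbb Q}$, the Laurent series converging on $|x|=\rho$ form a field. Elements of $\mathcal F$ are represented by moderate sequences in this field, so $\mathrm{CT}:\mathcal F\to\widetilde K$ is well defined.

**Lemma 3.2.** *For $f\in\mathcal F^\times$ we have $\mathrm{CT}(\theta f/f)\in\widetilde{\mathbb Z}$. The field of constants of $(\mathcal F,\theta)$ is $\widetilde K$.*

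*Proof.* We have $\mathrm{CT}(\theta f_k/f_k)=\operatorname{ord}_\rho f_k=o(L_k)$. Next, suppose that $g=f-\mathrm{CT}f$ is non-zero. Then $n_k=\operatorname{ord}_\rho g_k$ is non-zero and $o(L_k)$. So $|\theta g_k|_\rho\ge|n_k||g_k|_\rho$ is not negligible. ∎

Let $V_0$ be a differential module over $\mathcal F$. If $u$ generates its top exterior power and $\nabla u=\omega u$, we set
$$\deg V_0=\mathrm{CT}(\omega)\in\widetilde K/\widetilde{\mathbb Z}.$$
By (3.2) this does not depend on $u$. It is additive in exact sequences, and under tensor products of modules of rank one.

**(3.3) The two disks.** Put $D_+=\{|x|<r_2\}$ and $D_-=\{|x|>r_1\}\cup\{\infty\}$. An element of $\widetilde{\mathcal O}(C)$ is *holomorphic on $D_\pm$* if it has a moderate representative analytic there. It is *meromorphic on $D_\pm$* if we also allow poles of bounded order in $S$.

Such an element has a Laurent expansion over $\widetilde K$ at each point of the disk. It is holomorphic if these expansions have no poles, since $(f-f(a))/(x-a)$ is moderate with $f$.

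By splitting Laurent series, every $b\in\widetilde{\mathcal O}(C)$ can be written $b=b_+-b_-$, with $b_\pm$ holomorphic on $D_\pm$. An element meromorphic on both disks lies in $\widetilde K(x)$. Indeed, after clearing the finite poles, its terms of negative degree and of large degree are negligible.

### 4. The normal form

Let $G_k$ be a sequence of systems on $J$, with frames of the same size $\kappa$ and the same rank $m\geq1$. Their exponents $A=(A_1,\dots,A_m)$ may depend on $k$. We put $V=\mathcal F^\mu$, with $\nabla=\theta+G$.

Choose integers $h=h_k=o(L)$ with $p^h\ge L$. Write $i\sim j$ if $A_i-A_j$ is congruent modulo $p^h$ to an integer which is $o(L)$. Let $I$ be a set of representatives for this equivalence relation.

For $j\sim i\in I$, choose $n_j=o(L)$ with $A_j+n_j\equiv A_i \pmod{p^h}$. Multiply the $j$-th column of $U_h$ by $x^{n_j}$, and the $j$-th row of $W_h$ by $x^{-n_j}$. Call the new matrices $U$ and $W$; they are moderate. Write
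$$W\nabla U=E+R,\qquad E=\mathrm{CT}(W\nabla U).$$
Since the projector $UW$ is horizontal,
$$\nabla U=U(E+R),\qquad \theta W+(E+R)W=WG. \tag{4.0}$$

**Proposition 4.1.**

1. *The matrix $R$ is negligible, and $E$ is block diagonal, with blocks indexed by $I$.*
2. *Let $n=n_k\geq1$ satisfy $nh=o(L)$. For almost all $k$, every eigenvalue $\beta$ of the block $i$ satisfies $|\beta|\le p^\kappa$ and*
$$|\beta-A_i|\le(c_0p^{mh})^{1/n}p^{-h}.$$

*Proof.* 1) The operator $\nabla$ commutes with $\zeta^*$. So the entries of $W\nabla U$ in the block $(i,i')$ contain only monomials $x^l$ with $l\equiv A_{i'}-A_i\pmod{p^h}$. Apart from $l=0$ in the diagonal blocks, all these satisfy $|l|_\infty\ge cL$, for a fixed $c>0$. Since $W\nabla U$ is moderate on $J$, their sum is negligible at every interior radius.

2) Let $y$ be an eigenvector of norm $1$ of the block, and put $u=Uy$. Then $\zeta^*u=\zeta^{A_i}u$. The norm $|u|_\rho\ge1/|W|_\rho$ is not negligible, while $(\nabla-\beta)u=URy$ is negligible. As $|\nabla|_\rho\le p^\kappa$, we get $|\beta|\le p^\kappa$, and
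$$|(\nabla-A_i)^nu-(\beta-A_i)^nu|_\rho\le p^{\kappa n}|(\nabla-\beta)u|_\rho .$$
The right-hand side is negligible, whereas $p^{-nh}|u|_\rho$ is not. We conclude by (2.3). ∎

Thus $\nabla$ has the constant matrix $E$ on the summand $UWV$ of $V$. The eigenvalues $\alpha_1,\dots,\alpha_m$ of $E$ are the degrees of the Jordan–Hölder constituents of this summand. So their classes in $\widetilde K/\widetilde{\mathbb Z}$ do not depend on $h$ or on the other choices.

**Proposition 4.2.** *In $\widetilde K$, each $A_j$ is congruent modulo $\widetilde{\mathbb Z}$ to some $\alpha_i$.*

*Proof.* Fix $\eta>0$. We claim that $A_j-\alpha_i-n$ is negligible, for some $i$ and some integers $n$ with $|n|_\infty\le\eta L$.

Suppose not. By (D), there is $\delta\to0$, with $\delta\ge L^{-1/2}$, such that for almost all $k$
$$|A_j-\alpha_i-n|>p^{-\delta L}\qquad\text{for all } i \text{ and all } |n|_\infty\le\eta L .$$
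Build a second normal form, with $h=\lceil3\delta L\rceil$ and $j\in I$. By (4.1), applied with the integer $2m$, it has an eigenvalue $\beta$ such that
$$|\beta-A_j|=O(p^{-h/2})\le p^{-\delta L}.$$
But $\beta-\alpha_i-n$ is negligible for some $i$ and some $n=o(L)$. This is a contradiction, and the claim follows.

One index $i$ works for arbitrarily small $\eta$. The corresponding integer sequences are $O(L)$ and have negligible differences, so they coincide for almost all $k$. Hence they are $o(L)$. ∎

### 5. A linear form on horizontal endomorphisms

Let $\psi:\widetilde K\to\mathbb Q$ be $\mathbb Q$-linear and zero on $\widetilde{\mathbb Z}$. A horizontal endomorphism $b$ of $V$ has its eigenvalues in $\widetilde K$. Let $V_c$ be its generalized eigenspaces, and set
$$\varepsilon_\psi(b)=\sum_c c\,\psi(\deg V_c)\in\widetilde K .$$
By (3.2), Picard–Vessiot theory [PS] applies to $V$. Let $\mathcal H$ be the Galois group of $V$, acting on its solution space.

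**Lemma 5.1.** *There is $\nu\in\operatorname{Lie}\mathcal H$ such that $\varepsilon_\psi(b)=\operatorname{tr}(b\nu)$ for all horizontal $b$. In particular $\varepsilon_\psi$ is linear.*

*Proof.* The characters $\chi$ of $\mathcal H$ correspond to modules of rank one, and $\chi\mapsto\psi(\deg\chi)$ is additive. The Lie algebra of $\mathcal H$ maps onto that of its largest diagonalizable quotient. So there is $\nu$ with $d\chi(\nu)=\psi(\deg\chi)$ for all $\chi$.

The trace of $\nu$ on the solutions of $V_c$ is then $\psi(\deg V_c)$. Since $b$ commutes with $\nu$, the operator $(b-c)\nu$ is nilpotent there. ∎

**Lemma 5.2.** *Let $G$ be any matrix over $\widetilde{\mathcal O}(C)$. If $e$ is a horizontal idempotent, holomorphic on $D_+$ or on $D_-$, then*
$$\deg(eV)\equiv\mathrm{CT}\operatorname{tr}(eG)\pmod{\widetilde{\mathbb Z}} .$$

*Proof.* By symmetry we may treat $D_+$ only. Work on a closed disk $|x|\le r$, with $r\in p^{\mathbb Q}$ and $\rho<r<r_2$. Iterating $e\mapsto3e^2-2e^3$ changes the representatives $e_k$ negligibly and makes them exact idempotents. For almost all $k$ they have the same rank $s$ as $e$, and we may assume $s\ge1$.

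The ring of the disk is principal. Hence $\hat e=\bigwedge^se_k$ equals $vw$, for a column $v$ and a row $w$ with $wv=1$.

Choose an entry $v_iw_j$ of $\hat e$ which is not negligible. Both factors are analytic on the disk, so
$$0\le\operatorname{ord}_\rho w_j\le\operatorname{ord}_\rho(v_iw_j)=o(L).$$
The column $u=vw_j$ of $\hat e$ is moderate, and its class generates $\bigwedge^s(eV)$. For each $k$ we have
$$\hat e\,\nabla u=\Big(w\,\theta v+\frac{\theta w_j}{w_j}+\operatorname{tr}(e_kG_k)\Big)u .$$
Over $\mathcal F$ the left-hand side equals $\nabla u$. The first two terms in the bracket have constant terms $0$ and $\operatorname{ord}_\rho w_j$. ∎

## III. Rigid systems

We now show that $\varepsilon_\psi$ vanishes when the system has no accessory parameters.

### 6. Definition and examples

For a connection $\mathcal E$ on $\mathbb P^1\smallsetminus S$, put
$$H^1_{\rm par}(\mathcal E)=\ker\Big(H^1_{\rm dR}(\mathbb P^1\smallsetminus S,\mathcal E)\to\bigoplus_{a\in S}H^1_{\rm dR}\big(K((z_a)),\mathcal E\big)\Big),$$
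where $z_a$ is a local coordinate at $a$. This is the $H^1$ of the middle extension, so it does not depend on $S$.

Let $\mathfrak g\subset\operatorname{End}M$ be the subconnection corresponding to the Lie algebra of the differential Galois group of $M$.

**Definition 6.1.** The system $M$ is *rigid* if it is completely reducible and $H^1_{\rm par}(\mathfrak g)=0$.

An irreducible system which is rigid in the usual sense satisfies $H^1_{\rm par}(\operatorname{End}M)=0$ ([Ka], [BE], [Ar]). It is rigid in our sense, since $\mathfrak g$ is a summand of $\operatorname{End}M$. So are the Frenkel–Gross connections [FG] in any representation, and the systems with finite Galois group.

The class is stable under direct sums, duals, tensor products and subquotients. Indeed, the new $\mathfrak g$ is a summand of the sum of the old ones.

After a ramification $z_a=t^\ell$, the formal module at $a$ becomes an iterated extension of modules of rank one (Hukuhara–Turrittin). Their residues, divided by $\ell$, are the *formal exponents*. The residue of the determinant of any formal summand is thus a sum of formal exponents modulo $\mathbb Q$. This remains true after extending the constants to $\widetilde K$.

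### 7. Proof of Theorem A

Fix any scale, and apply Chapter II to the constant sequence $G_k=G$.

**Proposition 7.1.** *Let $M$ be rigid and let $\psi$ vanish on $\Sigma+\widetilde{\mathbb Z}$. Then $\varepsilon_\psi(b)=0$ for every horizontal matrix $b$ over $\widetilde{\mathcal O}(C)$.*

*Proof.* The proof has three steps.

*Step 1. Reduction to $\mathfrak g$.* The Galois group of $M$ is reductive, so the trace form is non-degenerate on $\mathfrak g$. Let $\mathrm{pr}:\operatorname{End}M\to\mathfrak g$ be the orthogonal projection. It is horizontal, and regular outside $S$.

The group $\mathcal H$ acts on the fibre functor obtained by extending scalars from $K(x)$ to $\mathcal F$ and taking solutions. Hence $\operatorname{Lie}\mathcal H$ is contained in the solution space of $\mathfrak g\otimes\mathcal F$. By (5.1),
$$\varepsilon_\psi(b)=\varepsilon_\psi(\mathrm{pr}\,b).$$

*Step 2. The matrix $\mathrm{pr}\,b$ is a difference of horizontal matrices, meromorphic on $D_+$ and on $D_-$.* Write $b=b_+-b_-$ as in (3.3). The $1$-form
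$$\omega=\nabla(\mathrm{pr}\,b_+)=\nabla(\mathrm{pr}\,b_-)$$
is meromorphic on both disks. It is therefore rational over $\widetilde K$, with poles in $S$. At each point of $S$ it has a formal primitive in $\mathfrak g$, namely the expansion of $\mathrm{pr}\,b_\pm$.

Write $\omega=\sum t_i\omega_i$, where the $t_i\in\widetilde K$ are linearly independent over $K$ and the $\omega_i$ are defined over $K$. Applying $K$-linear forms $\widetilde K\to K$ to the formal primitives shows that each $\omega_i$ is formally exact at every point of $S$.

By rigidity, $\omega=\nabla c$ for a matrix $c$ over $\widetilde K(x)$ with poles in $S$. The matrices $\mathrm{pr}\,b_\pm-c$ are the required ones.

*Step 3. If $e$ is a horizontal idempotent, meromorphic on one of the disks, then $\psi(\deg eV)=0$.* By symmetry, take the disk to be $D_+$. At each $a\in S\cap D_+$, consider the $e$-stable lattice
$$e\,\widetilde K[[z_a]]^\mu+(1-e)\,\widetilde K[[z_a]]^\mu .$$
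Since $\widetilde K[x]$ is principal, there is a gauge transformation over $\widetilde K(x)$, invertible on $D_+\smallsetminus S$, which takes all these lattices to the standard ones. After this transformation $e$ is holomorphic on $D_+$. Then (5.2) gives
$$\deg(eV)\equiv\sum_{a\in S\cap D_+}\operatorname{Res}_a\operatorname{tr}(e\Gamma).$$
Locally write $e=vw$, with $v,w$ matrices over $\widetilde K[[z_a]]$ and $wv=1$. The formal summand defined by $e$ has the matrix $w\,dv+w\Gamma v$. So the term at $a$ is the residue of its determinant, and it lies in $\Sigma$.

The projectors onto the generalized eigenspaces of $\mathrm{pr}\,b_\pm-c$ are polynomials in these matrices over $\widetilde K$. By Step 3, $\varepsilon_\psi(\mathrm{pr}\,b_\pm-c)=0$. We conclude by linearity. ∎

*End of the proof of Theorem A.* Let $\alpha$ be an eigenvalue of $E$ over $\widetilde K$, of multiplicity $s$, and let $\pi$ be its spectral projector. By (4.0), $U\pi W$ is a horizontal idempotent, and
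$$\varepsilon_\psi(U\pi W)=s\,\psi(\alpha).$$
By (7.1) this vanishes for all $\psi$ which are zero on $\Sigma+\widetilde{\mathbb Z}$. Together with (4.2), this proves that
$$A_j\in\Sigma+\mathbb Q\widetilde{\mathbb Z}\qquad\textit{for every scale.} \tag{7.2}$$

Fix one scale. There are $\sigma\in\Sigma$, an integer $\ell\ge1$ and integers $n_k=o(L_k)$ such that $\ell(A_j-\sigma)-n_k$ is negligible.

Suppose that $|n_k|_\infty\to\infty$. The same sequence is then negligible for the smaller scale $L'_k=\max(1,|n_k|_\infty)$. By (7.2) for this new scale, the class of $(n_k)$ lies in $\Sigma+\mathbb Q\widetilde{\mathbb Z}$, contradicting (3.1).

So $n_k$ is constant for almost all $k$. Hence $\ell(A_j-\sigma)$ is an integer, and $A_j\in\Sigma$. ∎

## IV. Systems with prescribed polar parts

In a family, the twist attached to $b$ need not be trivial. We show that its class is measured by the variation of the exponents.

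### 8. The space of systems

For each $a\in S$, fix a polar part $P_a$ of order at most $s_a\ge1$. The points and the polar parts are defined over $F\cap\overline{\mathbb Q}$. A polar part is *conjugate* to $P_a$ if it is the polar part of $gP_ag^{-1}$, with $g\in GL_\mu(F[z_a]/z_a^{s_a})$.

Let $\mathcal S$ be the set of systems in Theorem B. Its description as a symplectic quotient is classical (cf. [Bo]). We only need the following linear algebra.

The space $\mathcal J=\bigoplus_aM_\mu(F[z_a]/z_a^{s_a})$ is dual to the space of polar parts, through the pairing $\sum_a\operatorname{Res}_a\operatorname{tr}$. Let $\operatorname{ad}_\Gamma$ send $(\xi_a)\in\mathcal J$ to the polar parts of the $[\xi_a,\Gamma]$. Its image is the tangent space to the product of the conjugacy classes. The annihilator of this image is $\ker\operatorname{ad}_\Gamma$.

In this product, $\mathcal S$ is defined by the vanishing of the sum of the residues, and by the condition on the commutant. This condition says that the sum of the residues maps $\operatorname{im}\operatorname{ad}_\Gamma$ onto $\mathfrak{sl}_\mu$. So $\mathcal S$ is an $F$-analytic manifold, and
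$$(T_\Gamma\mathcal S)^\perp=\ker\operatorname{ad}_\Gamma+\{\text{constant matrices}\}. \tag{8.0}$$

"Almost every" refers to the Haar measure in charts. We cover $\mathcal S$ by countably many charts $\Lambda=\mathcal O_F^d$, on which $\Gamma(\lambda)$ and the conjugating matrices $g_a(\lambda)$ are given by restricted power series. We write $\partial_l=\partial/\partial\lambda_l$.

**Proposition 8.1.** *Let $G_k=G(\lambda_k)$, with $\lambda_k\in\Lambda$, and let $b$ be a horizontal matrix over $\widetilde{\mathcal O}(C)$. Suppose that $\mathrm{CT}\operatorname{tr}(b\,\partial_lG)=0$ for $l=1,\dots,d$. Then $\varepsilon_\psi(b)=0$ for every $\psi$ which vanishes on $\overline{\mathbb Q}+\widetilde{\mathbb Z}$.*

*Proof.* The polar parts of $\Gamma$ over $\widetilde K$ are conjugate to the $P_a$. The ranks involved in (8.0), and the rank of the family $(\partial_l\Gamma)$, are constant on the compact set $\Lambda$. So the largest relevant minors are bounded below, and these ranks are the same over $\widetilde K$. Therefore the annihilator of the $\partial_l\Gamma$ over $\widetilde K$ is still given by (8.0).

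Write $b=b_+-b_-$, and let $b_a$ be the expansion of $b_\pm$ at $a\in S\cap D_\pm$. The residue theorem on the two disks gives
$$0=\mathrm{CT}\operatorname{tr}(b\,\partial_lG)=\sum_{a\in S}\operatorname{Res}_a\operatorname{tr}(b_a\,\partial_l\Gamma).$$
So there is a constant matrix $c$ such that no $[\Gamma,b_a-c]$ has a pole. By (3.3), the $1$-form $\nabla(b_+-c)=\nabla(b_--c)$ is rational and has no pole on $\mathbb P^1$. Hence it is zero, and the matrices $b_\pm-c$ are horizontal and holomorphic.

Let $e$ be a spectral projector of one of them. By (5.2), $\deg(eV)$ is, up to sign, a sum of terms $\operatorname{Res}_a\operatorname{tr}(e\Gamma)$. It remains to see that these terms are algebraic.

After conjugation, we may assume that the polar part at $a$ is $P_a$. Let $\mathcal Z$ be the finite dimensional algebra of those $f\in M_\mu(\overline{\mathbb Q}[z_a]/z_a^{s_a})$ for which $[f,P_a]$ has no pole. Since $e$ is horizontal and holomorphic, its jet lies in $\mathcal Z\otimes\widetilde K$.

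The form $f\mapsto\operatorname{Res}\operatorname{tr}(fP_a)$ is a trace on $\mathcal Z$, because
$$\operatorname{tr}([f,f']P_a)=\operatorname{tr}(f[f',P_a]).$$
Every idempotent of $\mathcal Z\otimes\widetilde K$ is conjugate to an idempotent of $\mathcal Z$. So the value of this trace at $e$ is algebraic. ∎

### 9. Proof of Theorem B

Every annulus can be described by a coordinate defined over $\overline{\mathbb Q}$. So countably many closed annuli $J$ suffice. Fix $J$, $\rho$, a chart $\Lambda$, a rank $m\geq1$, an integer $\kappa$, and two indices $i_0,j_0\in\{0,\dots,m\}$. Put $A_0=0$.

For $n\in\mathbb Z$, let $Z(n)$ be the set of $\lambda\in\Lambda$ which admit a frame of size $\kappa$ and rank $m$ on $J$ with
$$|A_{i_0}-A_{j_0}-n|\le p^{-|n|_\infty/\kappa}.$$
A system which is not free of Liouville numbers lies in infinitely many $Z(n)$, for one of these countably many choices. By the Borel–Cantelli lemma, Theorem B follows from the next statement, in which vol denotes outer Haar measure.

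**Proposition 9.1.** *There is $c>0$ such that $\operatorname{vol}Z(n)\le e^{-c|n|_\infty}$ for all large $|n|_\infty$.*

*Proof.* Otherwise there are integers $n_k$ such that $Z_k=Z(n_k)$ has non-negligible volume for the scale $L_k=|n_k|_\infty$. Call such a sequence of sets *large*. If a large set is cut into $e^{o(L)}$ parts, its biggest part is large. We shall shrink $Z$ several times.

*Step 1. A uniform resonance.* Choose a frame for each $\lambda\in Z$, and take $h=\lceil\log_pL\rceil$. After shrinking $Z$, we may assume that $A\bmod p^h$ is constant on it. The construction of §4 can then be made with the same $I$ and $n_j$ for all $\lambda\in Z$. It gives matrices $U(\lambda)$, $W(\lambda)$, $E(\lambda)$, $R(\lambda)$.

Number the eigenvalues $\alpha_1(\lambda),\dots,\alpha_m(\lambda)$ of $E(\lambda)$, and put $\alpha_0=0$. Applying (4.1) with the integer $2mh$, we find that each eigenvalue of the block $i\in I$ satisfies
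$$|\alpha-A_i|<p^{1-h}. \tag{9.2}$$

By (4.2), along any sequence of points of $Z$, some $\alpha_i-\alpha_j-n'$ is negligible, with $|n'-n|_\infty\le L/2$. By (U), the minimum of these quantities is uniformly negligible. There are $O(L)$ triples $(i,j,n')$. So we may assume that one triple, say $(i_1,j_1,n')$, works on all of $Z$.

*Step 2. Clusters of eigenvalues.* Choose a maximal set of pairs $(i,j)$, with $1\le i,j\le m$, whose differences $\alpha_i-\alpha_j$ are all uniformly negligible on some large subset of $Z$. Replace $Z$ by this subset.

For any other pair and any $\delta>0$, the set where $|\alpha_i-\alpha_j|\le e^{-\delta L}$ is not large. By (D), there is $\delta\to0$ such that the union of these sets has at most half the volume of $Z$. We remove it.

The indices now fall into clusters, of sizes $m_1,\dots,m_s$. Eigenvalues in different clusters have non-negligible differences. For a fixed $\gamma>0$, the following quantities are at most $e^{-\gamma L}$ on all of $Z$:

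- $|R|_\rho$;
- $|\alpha_{i_1}-\alpha_{j_1}-n'|$;
- the differences inside each cluster.

Let $\varpi$ be a power of $p$ with $|\varpi|\asymp e^{-\gamma L/2}$. In some coset of $\varpi\mathcal O_F^d$, the set $Z$ has non-negligible relative volume. We replace $Z$ by its intersection with this coset. From now on "large" refers to the relative volume.

*Step 3. The first variation of $E$.* Let $\lambda,\lambda'$ be two sequences of points of $Z$. Primes will denote objects attached to $\lambda'$. Put
$$t=\frac{\lambda'-\lambda}{\varpi},\qquad \dot G=\sum_lt_l\,\partial_lG(\lambda).$$
Then $G'-G=\varpi(\dot G+\text{negligible})$. In particular $G'=G$ over $\widetilde{\mathcal O}(C)$.

We first show that $Y=(1-UW)U'$ is zero over $\widetilde{\mathcal O}(C)$. We have $\nabla Y=YE'$ there. So the kernel of $Y$ on $\widetilde K^m$ is stable under $E'$. If $Y\neq0$, choose an eigenvector $y$ of $E'$ modulo this kernel, with eigenvalue $\beta$. Then $Yy$ is a non-negligible element of the complementary summand at $\lambda$, and $(\nabla-\beta)Yy$ is negligible. By (9.2), the distance from $\beta$ to $\mathbb Z_p$ tends to $0$. This contradicts (F3).

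So $U'=UX$ over $\widetilde{\mathcal O}(C)$, where $X=WU'$. By (4.0), for each $k$,
$$\theta X+(E+R)X-X(E'+R')=-W(G'-G)U'. \tag{9.3}$$

We claim that $X$ is constant over $\widetilde{\mathcal O}(C)$. Otherwise it has a non-negligible coefficient $X_l$, with $0\ne l=o(L)$, and
$$lX_l+EX_l-X_lE'=0\quad\text{over }\widetilde K.$$
Then $l$ is the difference of an eigenvalue of $E'$ and an eigenvalue of $E$. By (9.2), $l\equiv A_{i'}-A_i\pmod{p^h}$ for some $i,i'\in I$. This forces $i=i'$ and $p^h\mid l$, which is impossible since $p^h\ge L$.

Thus $X_0=\mathrm{CT}X$ satisfies $U'=UX_0$ over $\widetilde{\mathcal O}(C)$. It is invertible over $\widetilde K$, since $W'U'=1$. Take constant terms in (9.3), and note that $R/\varpi$ and $R'/\varpi$ are negligible at $\rho$. We obtain
$$X_0E'X_0^{-1}=E+\varpi(\Delta+\text{negligible}),\qquad \Delta=\mathrm{CT}(W\dot GU). \tag{9.4}$$

*Step 4. The first variation of the eigenvalues.* By (9.4) and (U), the eigenvalues at all points of $Z$ agree with those at one point, up to a permutation and a uniformly negligible error. Keep a large part of $Z$ on which the permutation is constant, and fix a sequence $\lambda$ in it.

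Choose one index in each cluster. Let $\beta_1,\dots,\beta_s$ be the corresponding eigenvalues at $\lambda$, and let $\beta_u+y_u$ be those at $\lambda'$. The $y_u$ are negligible. For $1\le r\le s$, comparing the traces of the $r$-th powers in (9.4) gives
$$\sum_um_u\beta_u^{r-1}y_u=\varpi\big(\operatorname{tr}(E^{r-1}\Delta)+\text{negligible}\big)+O\big(\max_u|y_u|^2\big).$$
The Vandermonde matrix of the $\beta_u$ has a moderate inverse. Hence the $y_u/\varpi$ are moderate, and the $y_u^2/\varpi$ are negligible. For every polynomial $P$ over $\widetilde K$ of degree less than $s$, we get in $\widetilde K$
$$\sum_um_uP(\beta_u)\,\frac{y_u}{\varpi}=\operatorname{tr}\big(P(E)\Delta\big).$$

The resonance of Step 1 reads $\sum_uc_u\beta_u=n'$ in $\widetilde K$, for some $c_u\in\{0,1,-1\}$. It holds up to $e^{-\gamma L}$ at both $\lambda$ and $\lambda'$. Therefore $\sum_uc_uy_u/\varpi=0$ in $\widetilde K$.

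Choose $P$ with $P(\beta_u)=c_u/m_u$, and put $b=UP(E)W$. This matrix is horizontal by (4.0), and it does not depend on $\lambda'$. We have proved that
$$\sum_lt_l\,\mathrm{CT}\operatorname{tr}(b\,\partial_lG)=0 .$$

*Step 5. Conclusion.* As $\lambda'$ varies, the vectors $t$ span $\widetilde K^d$. Otherwise, by (U), some linear form of norm $1$ would be bounded on all of them by a negligible $\eta$. But such an inequality defines a subset of $\mathcal O_F^d$ of volume at most $\eta$, and $Z$ is large.

So (8.1) applies to $b$. For every $\psi$ vanishing on $\overline{\mathbb Q}+\widetilde{\mathbb Z}$, we get
$$0=\varepsilon_\psi(b)=\sum_u\frac{c_u}{m_u}\,\psi(m_u\beta_u)=\psi(n').$$
Hence $n'\in\overline{\mathbb Q}+\mathbb Q\widetilde{\mathbb Z}$. Since $L/2\le|n'|_\infty\le3L/2$, this contradicts (3.1). ∎

## V. Consequences and an example

### 10. Indices and $q$-deformations

We use the following theorem of Poineau and Pulita [PP], which extends [CM3]. Consider a free module with connection on an open disk, with finitely many meromorphic singularities. Suppose that along the boundary its radii are log-affine and its Robba part is free of Liouville numbers. Then its meromorphic de Rham cohomology is finite dimensional.

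**Corollary 10.1.** *Let $\mathcal L\in K[x][d/dx]$ be non-zero. Suppose that each composition factor of the associated system is rigid with algebraic formal exponents, or belongs to a set of full measure given by Theorem B. Then, for every open disk $D$ of finite radius, $\mathcal L$ has finite dimensional kernel and cokernel on $\mathcal O(D)$.*

*Proof.* The radii are log-affine along the boundary of $D$, by §1. So the quoted theorem applies to each composition factor. By dévissage, $\mathcal L$ has an index on the space of meromorphic functions on $D$ with poles in $S$.

The quotient of this space by $\mathcal O(D)$ is a finite sum of spaces $K((z_a))/K[[z_a]]$. On each of them $\mathcal L$ has an index [Ma]. ∎

**Remark 10.2.** Let $0<|q-1|<p^{-1/(p-1)}$, and let $C$ be an adapted annulus centered at $0$. The canonical $q$-deformation of the Robba part [Pu2] is given by the operator $q^\nabla$. For the systems of Theorems A and B, Theorem 1.2 shows that this operator has a constant matrix in a suitable basis, with eigenvalues $q^{A_j}$.

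By the computation of $q$-types in the appendix of [DV], these eigenvalues and their ratios have $q$-type $1$. So the small divisors which limit the transfer theorem of [DV] do not occur for these $q$-deformations.

### 11. A family which is not rigid

Let $p$ be odd, let $Q=x(1-x)(x-p)$, and let $c\in\mathbb Z_p\smallsetminus\{0\}$. Consider the equation
$$Qy''+\tfrac12Q'y'=c^2y,$$
whose solutions are $\exp\big(\pm c\int dx/\sqrt Q\big)$. Equations of this shape go back to Tate (cf. [R82]). All its formal exponents are $0$ or $\frac12$.

On $|p|<|x|<1$ we have
$$\frac{dx}{\sqrt Q}=(1-x)^{-1/2}(1-p/x)^{-1/2}\,\frac{dx}{x}=\Phi\,\frac{dx}{x}+dg,$$
where $g$ is analytic and $\Phi={}_2F_1(\frac12,\frac12;1;p)\in\mathbb Z_p^\times$. For small $c$, the functions $\exp(\pm cg)$ converge on a fixed subannulus. There the Robba condition holds, with exponents $\pm c\Phi$.

Let $\tau$ be the Tate parameter of the curve $y^2=Q$. Jacobi's identities give $E_4(\tau)=(1-p+p^2)\Phi^4$. By Bertrand's theorem [Be], one of $E_4(\tau)$, $E_6(\tau)$ is transcendental. Since the $j$-invariant is rational, both are, and so is $\Phi$.

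For small rational $c\ne0$, we thus obtain an equation over $\mathbb Q$ with transcendental exponents. So rigidity cannot be dropped from Theorem A.

In the variables $(y,Qy')$, the polar parts for all $c\neq0$ are conjugate to those for $c=1$, and the commutant is scalar. So the whole family lies in one manifold $\mathcal S$. Choosing $c$ so that $c\Phi$ is Liouville shows that the exceptional set of Theorem B can be non-empty.
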